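\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title[Euclidean buildings for the Ree and Suzuki groups]
{Euclidean buildings for the Ree and Suzuki groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitzelberger, Kramer and Weiss classified the Bruhat-Tits spaces of the Ree and Suzuki groups by the valuations of the ground field that are invariant under its Tits endomorphism. They also embedded each such space in a Euclidean building of type ${\sf B}_2$, ${\sf F}_4$ or ${\sf G}_2$. We give a shorter proof. Existence comes from one lemma on polarities of Euclidean buildings, which shows in addition that the space is the whole fixed point set of the polarity. The converse comes from the $p$-th power map of a root group and requires no computation with norms.
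\end{abstract}

\maketitle

\section{Introduction}

A Euclidean building with a Moufang building at infinity can be recovered from the half-apartments fixed by the elements of its root groups. The positions of these half-apartments form a \emph{valuation of the root datum}, and Bruhat and Tits \cite{BT} constructed a Euclidean building from every such valuation. The axiomatic theory is developed in \cite{Como} and \cite{Par}. To classify the Euclidean buildings over a given Moufang building, one has to find the valuations of its root datum, and one expects them to come from valuations of a field.

The Ree and Suzuki groups are defined over a field $K$ of characteristic $p=2$ or $3$ with a \emph{Tits endomorphism} $\theta$, that is, an endomorphism whose square is $t\mapsto t^p$. A real valuation $\nu$ of $K$ is \emph{$\theta$-invariant} if
$$\nu(t^\theta)=\sqrt p\,\nu(t)\qquad\text{for all }t\in K^*.$$
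Tits \cite[p.~173]{Como} stated that these are exactly the valuations that yield Euclidean buildings for these groups. Hitzelberger, Kramer and Weiss \cite{HKW} proved this. We keep their framework and replace the two long parts of their proof.

The first part concerns the fixed points of a polarity $\sigma$ of an ambient Euclidean building. In \cite{HKW}, one first shows that a polarity of a spherical building fixes a building, and then verifies the Euclidean axioms by applying this in residues. We use instead that a polarity interchanges long and short roots, and so reverses a regular direction. A sector pointing in that direction and its image under $\sigma$ then span an invariant apartment (\ref{key}). The axioms follow quickly, and the spherical statement is the special case of a cone.

The second part extracts a $\theta$-invariant valuation of $K$ from a valuation of the root datum. In \cite{HKW}, this rests on a computation of the Hua maps $m(u)m(u')^{-1}$ in terms of the norms of Suzuki and Ree. We need only two facts: squares of certain diagonal elements are Hua maps, and $p$-th powers in the root group are given by a monomial (\ref{mu}).

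Several ingredients are borrowed. Reading the valuation of the field off the center of a root group is an idea of \cite{HKW}. Spanning an invariant apartment by a chamber and its opposite image is familiar from the theory of flips; see \cite{GHM}. A rank two form of it, in which a gallery is joined to its image under a polarity, occurs in \cite[\S6]{HKW}. General descent theories, which we do not use, are given in \cite[\S9]{BT} and by M\"uhlherr, Struyve and Van Maldeghem \cite{MSV}. For polarities of spherical buildings see also \cite[3.1]{DSW}.

\section{Overview}

The following theorem collects the main results of \cite{HKW} (2.1, 7.1, 7.4, 7.11 and 8.11 in the arXiv version). Its terms are defined in Sections~3--5. We admit the trivial valuation, which gives the Euclidean cone over the building at infinity; this case is left aside in \cite{HKW}.

\begin{theorem}\label{main}
Let $G$ be a Ree or Suzuki group over $(K,\theta)$.
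\begin{enumerate}
\item There is a Moufang building $\dot\Delta$ of type ${\sf B}_2$, ${\sf F}_4$ or ${\sf G}_2$ with a polarity $\rho$ such that $G$ is induced by $C_{\dot G}(\rho)$ on the set $\Delta$ of chambers fixed by $\rho$. Here $\dot G$ is generated by the root groups of $\dot\Delta$.
\item $\Delta$ is a Moufang building, of type ${\sf I}_2(8)$ if $\dot\Delta$ has type ${\sf F}_4$ and of rank one otherwise.
\item Each valuation $\nu$ of $K$ determines a Bruhat-Tits space $\dot X_\nu$, unique up to isomorphism, with building at infinity $\dot\Delta$. The group $\dot G$ acts on it.
\item The polarity $\rho$ is induced by a (non-type-preserving) automorphism $\sigma$ of $\dot X_\nu$ if and only if $\nu$ is $\theta$-invariant. In that case $\sigma$ is unique.
\item If $\nu$ is $\theta$-invariant, the fixed point set $X_\nu$ of $\sigma$ is a Bruhat-Tits space with building at infinity $\Delta$, on which $G$ acts. Its apartments are the fixed point sets of the $\sigma$-invariant apartments of $\dot X_\nu$.
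\item Let $Y$ be a Euclidean building with building at infinity $\Delta$. Suppose that $G$, or just each root group of $\Delta$, is induced by automorphisms of $Y$. Then there is exactly one $\theta$-invariant valuation $\nu$ for which some isomorphism $Y\to X_\nu$ induces the identity on $\Delta$. Equivalent valuations correspond to spaces that are dilations of each other.
\item On the non-abelian root group $U_\alpha$ of \ref{coord}, the valuation of the root datum belonging to $X_\nu$ is a positive constant times $\nu\circ N$, where $N$ is the norm.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the definition of $G$, recalled in \ref{groups}. Part (ii) is \ref{spherical}, parts (iii) and (iv) are \ref{ambient}, part (v) is \ref{exist}, part (vi) is \ref{classify} and part (vii) is \ref{norm}.
\end{proof}

In \cite{HKW} the space in (v) is the union of the apartments just described, and it is only asserted to lie in the fixed point set.

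Section~3 recalls the general theory. Section~4 treats polarities and involves no groups. The Ree and Suzuki groups are introduced in Section~5, and their Bruhat-Tits spaces are classified in Section~6. The norm appears only in the appendix.

\section{Euclidean buildings and valuations}

\begin{notation}
Let $\Phi$ be an irreducible root system, possibly non-crystallographic, spanning a Euclidean space $E$. All roots are scaled to length~$1$. Let $W$ be the Weyl group, $s_\alpha$ the reflection in $\alpha^\perp$, and $\mathbb W=W\ltimes E$. A vector is \emph{regular} if it is orthogonal to no root. A \emph{sector} is a translate of a closed Weyl chamber. A \emph{half-apartment} is a set $\{v\mid\alpha\cdot v+k\ge0\}$ with $\alpha\in\Phi$ and $k\in\R$. Groups act on the left.
\end{notation}

\begin{definition}
Let $X$ be a set with a family of injections $E\to X$, called \emph{charts}. The images of $E$, of its sectors and of its half-apartments under charts are the \emph{apartments}, \emph{sectors} and \emph{half-apartments} of $X$. We call $X$ a \emph{Euclidean building of type $\Phi$} if the following hold.
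\begin{enumerate}
\item[(A1)] $f\circ w$ is a chart for each chart $f$ and each $w\in\mathbb W$.
\item[(A2)] For charts $f,f'$, the set $M=f^{-1}(f'(E))$ is closed and convex, and $f=f'\circ w$ on $M$ for some $w\in\mathbb W$.
\item[(A3)] Any two points lie in an apartment.
\item[(A4)] Any two sectors have subsectors that lie in one apartment.
\item[(A5)] Three apartments that meet pairwise in half-apartments have a common point.
\item[(A6)] $X$ has a metric for which the charts are isometric embeddings.
\end{enumerate}
An \emph{isomorphism} is a bijection carrying the charts onto the charts. A \emph{dilation} of $X$ is obtained by composing all charts with multiplication by a positive constant. A set \emph{contains the germ} of a sector if it contains a neighborhood of the vertex in that sector.
\end{definition}

\begin{proposition}\label{facts}
Let $X$ be a Euclidean building.
\begin{enumerate}
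\item $X$ is a {\rm CAT(0)} space. In particular, local geodesics are geodesics, and apartments are closed and convex.
\item The parallel classes of faces of sectors form a spherical building $X^\infty$, and $A\mapsto A^\infty$ is a bijection on apartments. For each point $x$ and each chamber $D$ of $X^\infty$ there is a unique sector $S(x,D)$ in the class $D$ with vertex~$x$.
\item The germs of any two sectors lie in an apartment.
\item Two sectors with the same vertex and opposite germs lie in an apartment.
\end{enumerate}
\end{proposition}

\begin{proof}
See 2.10, 1.7, 1.9, 1.16 and 1.12 in \cite{Par}, and \cite[II.1.4]{BH}.
\end{proof}

The Euclidean cone over a spherical building is a Euclidean building with that building at infinity; see \cite{KW}.

\begin{notation}
Let $\Delta$ be a Moufang building of type $\Phi$. Fix an apartment $\Sigma$, identify its roots with $\Phi$, and let $U_\alpha$ be the root groups. In rank one, $\Delta$ is a set of at least three points and the root groups are part of the data. Each point has a root group that fixes it and is sharply transitive on the other points, and these groups permute one another by conjugation. For $u\in U_\alpha^*=U_\alpha\setminus\{1\}$, let $m(u)$ be the unique element of $U_{-\alpha}uU_{-\alpha}$ that stabilizes $\Sigma$. It induces $s_\alpha$ on $\Sigma$.
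\end{notation}

\begin{definition}
Let $X$ be a Euclidean building with $X^\infty=\Delta$. Let $A$ be the apartment with $A^\infty=\Sigma$, and identify $A$ with $E$ by choosing an origin. We call $X$ a \emph{Bruhat-Tits space} if the root groups lift to groups of automorphisms of $X$ and there are maps $\varphi_\alpha\colon U_\alpha^*\to\R$ with
\begin{equation}\label{fix}
\Fix_A(u)=A\cap uA=\{v\mid\alpha\cdot v+\varphi_\alpha(u)\ge0\}\qquad(u\in U_\alpha^*).
\end{equation}
We put $\varphi_\alpha(1)=\infty$. Moving the origin to $v$ adds $\alpha\cdot v$ to $\varphi_\alpha$.
\end{definition}

\begin{definition}
A family $\varphi=(\varphi_\alpha)$ is a \emph{valuation of the root datum} if the following hold.
\begin{enumerate}
\item[(V1)] The sets $U_{\alpha,k}=\{u\in U_\alpha\mid\varphi_\alpha(u)\ge k\}$ are subgroups.
\item[(V2)] For $\beta\ne\pm\alpha$, $[U_{\alpha,k},U_{\beta,l}]$ lies in the group generated by the $U_{r\alpha+s\beta,\,rk+sl}$ with $r,s>0$ and $r\alpha+s\beta\in\Phi$.
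\item[(V3)] $\varphi_{s_\alpha\beta}\big(m(u)\,y\,m(u)^{-1}\big)=\varphi_\beta(y)-2(\alpha\cdot\beta)\varphi_\alpha(u)$ for $u\in U_\alpha^*$, $y\in U_\beta^*$.
\end{enumerate}
\end{definition}

\begin{theorem}[Bruhat, Tits]\label{BT}
Let $\Delta$ be a Moufang building.
\begin{enumerate}
\item If $\Delta$ has rank at least two, every Euclidean building $X$ with $X^\infty=\Delta$ is a Bruhat-Tits space.
\item The family $\varphi$ in \eqref{fix} is a valuation of the root datum.
\item Every valuation of the root datum arises in this way from a Bruhat-Tits space. This space is unique up to an isomorphism inducing the identity on $\Delta$ and on $A=E$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[\S\S6.2, 7.4]{BT} and \cite[\S\S10--11, Theorem~3]{Como}. In rank one, (ii) just says that $m(u)$ fixes the endpoint of the ray $\Fix_A(u)$, as each of its three factors does.

The sources take the maps $\varphi_\alpha$ to be non-constant. If one is constant, then by (V3) all are, and $\varphi=0$ for a suitable origin. The root groups then fix the origin, so every apartment contains it and $X$ is the cone over $\Delta$.
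\end{proof}

\begin{lemma}\label{lift}
Let $X$ be a Euclidean building whose building at infinity $\Delta$ is Moufang.
\begin{enumerate}
\item An automorphism of $X$ that is trivial on $\Delta$ is trivial.
\item If the elements of the root groups have finite order and are induced by automorphisms of $X$, then $X$ is a Bruhat-Tits space.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism as in (i) acts on each apartment $A$ as a translation and stabilizes all intersections $A\cap A'$. These include a half-apartment in every root direction: this is clear for a tree with at least three ends, and otherwise follows from \ref{BT}.i. So the translation is trivial.

For (ii) we may assume that $X$ is a tree. By (i), the root groups lift. An element $u\in U_\alpha^*$ has finite order and fixes the end $\alpha$, so it fixes a ray of $A$ pointwise. It moves the other end of $A$. A point of $A\cap uA$ and its preimage in $A$ have the same distances from the points of the fixed ray, so they are equal. This gives \eqref{fix}.
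\end{proof}

\section{The fixed points of a polarity}

\begin{notation}\label{tau}
Let $\dot\Phi\subset\dot E$ be of type ${\sf B}_2$, ${\sf F}_4$ or ${\sf G}_2$, with Weyl group $\dot W$ and closed Weyl chamber $S$. Despite our scaling, we call the roots in the two $\dot W$-orbits long and short. Let $\tau$ be the non-trivial isometry preserving $\dot\Phi$ and $S$. It is an involution, and every element of $\dot W\tau$ interchanges long and short roots. Let $E$ be the fixed space of $\tau$ and $W$ its centralizer in $\dot W$.

We recall some standard facts \cite[Ch.~13]{Car}, \cite[\S1.3]{Oct}. The normalized projections of the roots to $E$ form a root system $\Phi$, of type ${\sf I}_2(8)$ for ${\sf F}_4$ and of type ${\sf A}_1$ otherwise. The group $W$ acts faithfully on $E$ as its Weyl group, and the faces of $\Phi$ are the intersections with $E$ of the $\tau$-invariant faces of $\dot\Phi$. The roots lying over $\alpha\in\Phi$ form a positive system $\dot\Phi_\alpha$ of type ${\sf A}_1\times{\sf A}_1$, ${\sf B}_2$ or ${\sf G}_2$, whose two simple roots are interchanged by $\tau$. Its longest element restricts to $s_\alpha$.
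\end{notation}

\begin{lemma}\label{linear}
Both eigenspaces of an involution $\iota\in\dot W\tau$ contain regular vectors, and $\iota$ is conjugate to $\tau$ under $\dot W$.
\end{lemma}

\begin{proof}
If one eigenspace were orthogonal to a root $c$, then $c$ would lie in the other. But $\iota c\ne\pm c$, since one of $c$ and $\iota c$ is long and the other short. So both eigenspaces contain regular vectors. In particular, $\iota$ stabilizes a Weyl chamber, which after conjugation is $S$. Then $\iota\tau\in\dot W$ stabilizes $S$, so $\iota=\tau$.
\end{proof}

\begin{notation}
Let $\dot X$ be a Euclidean building of type $\dot\Phi$. A \emph{$\tau$-automorphism} of $\dot X$ is a bijection $\sigma$ such that $f\mapsto\sigma\circ f\circ\tau$ permutes the charts; it is an isometry. For the rest of this section, $\sigma$ is a $\tau$-automorphism of order two fixing a chamber $C$ of $\dot X^\infty$. Let $X$ be its fixed point set, which contains the midpoint of $x$ and $\sigma x$ for every $x$. We call a chart $f$ \emph{adapted} if $\sigma\circ f=f\circ\tau$. In that case $f(\dot E)\cap X=f(E)$.
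\end{notation}

\begin{lemma}\label{key}
Let $B$ be an apartment of $\dot X$ such that $B\cap\sigma B$ has non-empty interior in $B$. Then $B\cap X$ lies in a $\sigma$-invariant apartment. Every $\sigma$-invariant apartment has an adapted chart.
\end{lemma}

\begin{proof}
Identify $B$ with $\dot E$. By (A2), $\sigma$ acts on the convex set $\Omega=B\cap\sigma B$ as an affine map with linear part $\iota\in\dot W\tau$. This map is an involution because $\Omega$ has interior points. If $\Omega=B$, we move the origin to a fixed point and obtain an adapted chart from \ref{linear}.

In general, \ref{linear} gives a regular vector reversed by $\iota$, hence a Weyl chamber $Q$ with $\iota Q=-Q$. Let $D$ be the chamber of $B^\infty$ defined by $Q$. Suppose that $x\in X$ is an interior point of $\Omega$. Then $S(x,D)=x+Q$, and its image $S(x,\sigma D)$ agrees with $x-Q$ near $x$. By \ref{facts}.iv, these two sectors lie in an apartment $B'$. This is the unique apartment having the opposite chambers $D$ and $\sigma D$ at infinity. So $B'$ is $\sigma$-invariant and does not depend on $x$.

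Such a point $x$ exists: take the midpoint of an interior point of $\Omega$ and its image. Every $y\in B\cap X$ lies in $\Omega$, and all points of $[x,y)$ are fixed interior points of $\Omega$. They lie in the closed set $B'$, and hence so does $y$.
\end{proof}

\begin{theorem}\label{descent}
With the restrictions to $E$ of the adapted charts, $X$ is a Euclidean building of type $\Phi$. The chambers of $X^\infty$ are the chambers of $\dot X^\infty$ fixed by $\sigma$. Its panels and apartments are the non-empty sets of fixed chambers of the invariant rank two residues and of the invariant apartments of $\dot X^\infty$.
\end{theorem}

\begin{proof}
Axioms (A1) and (A6) are inherited from $\dot X$. The sectors of $X$ are the sets $f(S\cap E)=f(S)\cap X$ with $f$ adapted.

(A3). The germs of two $\sigma$-invariant sectors lie in an apartment $B$ by \ref{facts}.iii, and hence in $B\cap\sigma B$. By \ref{key}, $B\cap X$ lies in an apartment of $X$. Applied to $S(x,C)$ and $S(y,C)$ for $x,y\in X$, this proves (A3). It also shows that \ref{facts}.iii holds in $X$.

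(A4). Let $f_1,f_2$ be adapted, and let $B$ be an apartment containing subsectors of $f_1(S)$ and $f_2(S)$. For $v\in E$ deep inside $S$, it contains the invariant sectors $f_i(v+S)$. Now apply \ref{key} to $B$.

(A2). Let $f,f'$ be adapted. The set $M=E\cap f^{-1}(f'(E))=E\cap f^{-1}(f'(\dot E))$ is closed and convex. After translations by vectors of $E$, we may assume that $f(0)=f'(0)$, unless $M$ is empty. Then $f=f'\circ\dot w$ on $M$ for some $\dot w\in\dot W$. For $v\in M$, both $v$ and $\dot wv$ lie in $E$, so both can be moved into $S$ by $W$. As $S$ meets each $\dot W$-orbit once, $\dot wv=wv$ for some $w\in W$. Thus the convex set $M$ is covered by the finitely many subspaces $\ker(\dot w-w)$, and so it lies in one of them.

(A5). Suppose that apartments $A_1,A_2,A_3$ of $X$ meet pairwise in half-apartments but have no common point. Put $H=A_1\cap A_2$. For $i=1,2$ choose a sector $S_i\subset A_i$ such that $S_i\cap H$ is a face $P\subset\partial H$ of codimension one, the same for both $i$. Some apartment $A$ of $X$ contains the germs of $S_1$ and $S_2$. Let $x$ be a point of the relative interior of $P$ close to the vertex. Near $x$, the $S_i$ are half-balls in $A$ that meet only in their common flat boundary. So the rays $r_i\subset A_i$ that leave $H$ perpendicularly at $x$ form a local geodesic, hence a geodesic. The half-apartment $A_i\cap A_3$ is disjoint from $H$, so it contains a subray of $r_i$. Since $A_3$ is convex, $x\in A_3$, a contradiction.

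It remains to identify $X^\infty$. Let $f,f'$ be adapted and $0\ne v\in S\cap E$. In $X$ and in $\dot X$ alike, the chambers at infinity defined by $f$ and $f'$ share the face determined by $v$ exactly when the rays $f(\R_{\ge0}v)$ and $f'(\R_{\ge0}v)$ are parallel. Hence $f(S\cap E)^\infty\mapsto f(S)^\infty$ is well defined and injective, and it matches panels and apartments as stated. If $D$ is any fixed chamber and $x\in X$, then $\sigma$ acts on $S(x,D)$ as $\tau$ acts on $S$, so it fixes a regular ray of this sector. By \ref{key}, applied to an apartment containing the sector, this ray lies in an apartment of $X$. So $D$ is in the image.
\end{proof}

\section{The Ree and Suzuki groups}

\begin{notation}\label{groups}
We speak of cases ${\sf B}$, ${\sf F}$ and ${\sf G}$ according to the type of $\dot\Phi$. Let $p=3$ in case ${\sf G}$ and $p=2$ otherwise. Let $K$ be a field of characteristic $p$ with a Tits endomorphism $\theta$. In case ${\sf B}$, let $L$ be a $K^\theta$-subspace of $K$ that contains $1$ and generates $K$ as a ring. Otherwise let $L=K$. We regard $K^*$ as a $\Z[\sqrt p]$-module in which $\sqrt p$ acts as $\theta$. Thus a valuation is $\theta$-invariant when it is $\Z[\sqrt p]$-linear.

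The following construction is classical; see \cite[\S10.3]{Sph}, \cite{Ree}, \cite{Oct} and \cite[Ch.~16]{TW}. Let $y_c$ be the root homomorphisms of the adjoint Chevalley group of type $\dot\Phi$ over $K$. For $t\in L$, put $x_c(t)=y_c(\pm t)$ if $c$ is short and $x_c(t)=y_c(\pm t^\theta)$ if $c$ is long. The groups $\dot U_c=x_c(L)$ are the root groups of an apartment $\dot\Sigma$ of a Moufang building $\dot\Delta$. Let $\dot G$ be the group they generate. For a suitable choice of signs, $x_c(t)\mapsto x_{\tau c}(t)$ defines an involution $\rho$ of $\dot G$ and of $\dot\Delta$, which acts as $\tau$ on $\dot\Sigma$. Let $\Delta$ and $\Sigma$ be the sets of fixed chambers of $\dot\Delta$ and $\dot\Sigma$. The \emph{Ree or Suzuki group} $G$ is the group induced on $\Delta$ by $C_{\dot G}(\rho)$.

The chamberwise stabilizer $\dot H$ of $\dot\Sigma$ in $\dot G$ is abelian. It is generated by the elements $h_c(t)=m(x_c(t))m(x_c(1))^{-1}$ with $t\in L^*$, which are values of the coroots. They satisfy
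\begin{equation}\label{torus}
h_c(t)\,x_{c'}(s)\,h_c(t)^{-1}=x_{c'}(t^{2c\cdot c'}s).
\end{equation}
Moreover $h_{-c}(t)=h_c(t)^{-1}$ and $\rho(h_c(t))=h_{\tau c}(t)$, and an element of $\dot G$ that induces $w$ on $\dot\Sigma$ conjugates $h_c(t)$ to $h_{wc}(t)$.
\end{notation}

\begin{proposition}\label{spherical}
$\Delta$ is a Moufang building of type $\Phi$. Its root group $U_\alpha$ is the centralizer of $\rho$ in $\dot U_\alpha=\langle\dot U_c\mid c\in\dot\Phi_\alpha\rangle$.
\end{proposition}

\begin{proof}
By \ref{descent}, applied to the cone over $\dot\Delta$, the set $\Delta$ is a building of type $\Phi$ whose apartments come from the invariant apartments of $\dot\Delta$. What follows applies to each of these, so we use the notation for $\dot\Sigma$.

Let $D\in\alpha$ and $D'\notin\alpha$ be adjacent chambers of $\Sigma$. They are opposite in a rank two residue $R$ of $\dot\Delta$, and $\dot\Phi_\alpha$ is the set of roots containing $D$ but not $D'$. By the Bruhat decomposition, $\dot U_\alpha$ is sharply transitive on the chambers of $R$ opposite $D$. Hence $U_\alpha$ is sharply transitive on the fixed ones, which form the panel $R\cap\Delta$ with $D$ removed. The two middle root groups of $\dot U_\alpha$ commute, so $U_\alpha$ contains $x\rho(x)$ for every $x$ in one of them. Thus $\Delta$ is thick.

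In rank one, $\dot U_\alpha$ is the unipotent radical of the stabilizer of $D$, so $U_\alpha$ depends only on $D$ and we are done. In rank two, a panel with two chambers in $\alpha$ comes from a residue $R'$ such that $R'\cap\dot\Sigma$ lies in every $c\in\dot\Phi_\alpha$. Each such $\dot U_c$ acts trivially on $R'$. So $U_\alpha$ consists of root elations, and the transitivity above is the Moufang condition.
\end{proof}

We view the $U_\alpha$ and the elements $m(u)$ inside $C_{\dot G}(\rho)$. For $u\in U_\alpha^*$, the element $m(u)$ induces on $\dot\Sigma$ the longest element of $\dot\Phi_\alpha$.

\begin{notation}\label{coord}
From now on, $a$ and $b=\tau a$ are the simple roots of $\dot\Phi$ with $2a\cdot b=-\sqrt p$, and $\alpha$ is the simple root of $\Phi$ below them. Let $c_1=a,\dots,c_n=b$ be the roots of $\dot\Phi_\alpha$ in circular order, and put $x_i=x_{c_i}$. The \emph{weight} $\omega_i$ is the sum of the coefficients of $c_i$ in the basis $a,b$. The weights are $1,1+\sqrt2$ (for $n=4$) or $1,1+\sqrt3,2+\sqrt3$ (for $n=6$), followed by the same numbers in reverse order.

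Write $[g,h]=g^{-1}h^{-1}gh$. In cases ${\sf B}$ and ${\sf F}$, the only non-trivial commutator relation in $\dot U_\alpha$ is $[x_1(s),x_4(t)]=x_2(s^\theta t)x_3(st^\theta)$. In case ${\sf G}$ the relations are
\begin{gather*}
[x_1(s),x_6(t)]=x_2(-s^\theta t)x_3(-s^2t^\theta)x_4(s^\theta t^2)x_5(st^\theta),\\
[x_1(s),x_5(t)]=x_3(-st),\qquad[x_2(s),x_6(t)]=x_4(st).
\end{gather*}
They give the usual description of $U_\alpha$ \cite{Ree,Oct,DW}, which we write in the coordinates of \cite{HKW}. Its elements are, respectively,
\begin{equation}\label{param}
\begin{aligned}
(s,t)&=x_1(s)\,x_2(t+s^{\theta+1})\,x_3(t)\,x_4(s),\\
(r,s,t)&=x_1(r)\,x_2(r^{\theta+1}-s)\,x_3(t+rs)\,x_4(r^{\theta+2}-rs+t)\,x_5(-s)\,x_6(r),
\end{aligned}
\end{equation}
with coordinates in $L$. They multiply by the rules
\begin{align*}
(s,t)(s',t')&=(s+s',\,t+t'+s^\theta s'),\\
(r,s,t)(r',s',t')&=(r+r',\,s+s'+r^\theta r',\,t+t'-rs'+sr'-r^{\theta+1}r').
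\end{align*}
Let $\pi(u)$ be the first coordinate of $u$, and let $\zeta(t)$ be $(0,t)$ or $(0,0,t)$. Both $\pi$ and $\zeta$ are homomorphisms. Put $e=\sqrt p+p-1$. This is the largest weight, and it is a unit of $\Z[\sqrt p]$. The multiplication rules give $(s,t)^2=(0,s^{\theta+1})$ and $(r,s,t)^3=(0,0,-r^{\theta+2})$, so in all cases
\begin{equation}\label{power}
u^p=\zeta\big(-\pi(u)^e\big)\qquad(u\in U_\alpha).
\end{equation}
Finally, let $K_0$ be the subfield $K^p$. It is contained in $L$ and stable under $\theta$.
\end{notation}

\begin{lemma}\label{hz}
For each $z\in K_0^*$ there is an $h_z\in\dot H$, fixed by $\rho$, such that
$$\pi(h_zuh_z^{-1})=z\pi(u),\qquad h_z\zeta(t)h_z^{-1}=\zeta(z^et),\qquad m(u)h_zm(u)^{-1}=h_z^{-1}$$
for all $u\in U_\alpha^*$ and $t\in L$.
\end{lemma}

\begin{proof}
Write $z=y^{4-p}$ with $y\in K^*$. Then $q=y^{2+\theta}$ lies in $L^*$ and $q^{2-\theta}=z$. Put $h_z=h_a(q)h_b(q)$. Since $2c_i\cdot(a+b)=(2-\sqrt p)\omega_i$, conjugation by $h_z$ multiplies the parameter of $x_i$ by $z^{\omega_i}$. This gives the first two formulas. The third holds because $m(u)$ sends $a,b$ to $-a,-b$.
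\end{proof}

\section{Bruhat-Tits spaces for the Ree and Suzuki groups}

\begin{proposition}\label{ambient}
Let $\nu$ be a valuation of $K$. Put $\dot\varphi_c(x_c(t))=\nu(t)$ if $c$ is short and $\dot\varphi_c(x_c(t))=\nu(t^\theta)/\sqrt p$ if $c$ is long. Then $\dot\varphi$ is the valuation of a unique Bruhat-Tits space $\dot X_\nu$, on which $\dot G$ acts. A $\tau$-automorphism $\sigma$ of $\dot X_\nu$ inducing $\rho$ exists if and only if $\nu$ is $\theta$-invariant. It is then unique, has order two and commutes with $C_{\dot G}(\rho)$.
\end{proposition}

\begin{proof}
The maps $y_c(t)\mapsto\nu(t)/\ell_c$, where $\ell_c\in\{1,\sqrt p\}$ is the unscaled length of $c$, form the standard valuation of the Chevalley group \cite[6.2.3]{BT}. Conditions (V1)--(V3) pass to its restriction $\dot\varphi$, because the elements $m(u)$ and the factorizations of commutators are the same in both groups. So \ref{BT}.iii gives $\dot X_\nu$, with an apartment $\dot A=\dot E$, and $\dot G$ acts on it by \ref{lift}.i.

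If $\nu$ is $\theta$-invariant, then $\dot\varphi_c(x_c(t))=\nu(t)$ for all $c$, so $\rho$ preserves $\dot\varphi$. The uniqueness in \ref{BT}.iii then yields a $\tau$-automorphism $\sigma$ that induces $\rho$ and acts as $\tau$ on $\dot A$. The last sentence of the proposition follows from \ref{lift}.i.

Conversely, any $\sigma$ inducing $\rho$ acts on $\dot A$ as $\tau$ followed by a translation, and it maps $\dot A\cap x_c(t)\dot A$ onto $\dot A\cap x_{\tau c}(t)\dot A$. By \eqref{fix}, $\nu(t^\theta)/\sqrt p-\nu(t)$ is constant on $L^*$. It vanishes at $1$, hence on $K_0^*$, hence on $K^*$.
\end{proof}

\begin{theorem}\label{exist}
Let $\nu$ be $\theta$-invariant. The fixed point set $X_\nu$ of $\sigma$ is a Bruhat-Tits space with building at infinity $\Delta$, on which $G$ acts. For $u=x_1(t_1)\cdots x_n(t_n)\in U_\alpha$, its valuation satisfies
\begin{equation}\label{min}
\varphi_\alpha(u)=\frac1{a\cdot\alpha}\,\min_i\frac{\nu(t_i)}{\omega_i}.
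\end{equation}
\end{theorem}

\begin{proof}
By \ref{descent}, $X_\nu$ is a Euclidean building with building at infinity $\Delta$, and $C_{\dot G}(\rho)$ acts on it. The root groups have exponent at most $p^2$. So by \ref{lift} this action factors through $G$ and $X_\nu$ is a Bruhat-Tits space.

The factor $x_i(t_i)$ fixes $v\in E\subset\dot A$ exactly when $\omega_i(a\cdot\alpha)(\alpha\cdot v)+\nu(t_i)\ge0$. So \eqref{min} says that $u$ fixes $v$ only if all its factors do. By induction, it suffices to show that if $g=x_j(t_j)\cdots x_n(t_n)$ fixes $v$, then so does $x_j(t_j)$. Choose $q\ne0$ in the span of $a$ and $b$ with $c_j\cdot q=0$ and $c_i\cdot q>0$ for $i>j$. Each factor of $g$ fixes a ray of direction $q$, so $g$ fixes the ray $v+\R_{\ge0}q$ pointwise. The factors with $i>j$ fix the distant points of this ray. Hence $x_j(t_j)$ fixes them too, and since $c_j\cdot q=0$, it fixes $v$.
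\end{proof}

We turn to the converse. Let $Y$ be a Bruhat-Tits space with building at infinity $\Delta$ and valuation $\varphi$. Put
$$\mu(t)=\varphi_\alpha(\zeta(t))-\varphi_\alpha(\zeta(1))\qquad(t\in K_0^*).$$
This does not depend on the choice of origin. For $\beta\in\Phi$ and $u,u'\in U_\beta^*$, the element $g=m(u)m(u')^{-1}$ lies in $\dot H$ and is fixed by $\rho$. Two applications of (V3) give
\begin{equation}\label{shift}
\varphi_\alpha(gyg^{-1})-\varphi_\alpha(y)=2(\alpha\cdot\beta)\big(\varphi_\beta(u)-\varphi_\beta(u')\big)\qquad(y\in U_\alpha^*).
\end{equation}

\begin{proposition}\label{mu}
The map $\mu$ is a $\theta$-invariant valuation of $K_0$.
\end{proposition}

\begin{proof}
Let $z\in K_0^*$ and $u\in U_\alpha^*$. By \ref{hz},
$$m(h_zuh_z^{-1})\,m(u)^{-1}=h_z\,m(u)\,h_z^{-1}\,m(u)^{-1}=h_z^2.$$
The right side does not involve $u$. So by \eqref{shift}, $\varphi_\alpha(h_zuh_z^{-1})-\varphi_\alpha(u)$ is independent of $u$. Evaluating it at $\zeta(1)$, we get
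$$\varphi_\alpha(h_zuh_z^{-1})=\varphi_\alpha(u)+\mu(z^e).$$
For $u=\zeta(t)$ this reads $\mu(z^et)=\mu(t)+\mu(z^e)$. Since $e$ is a unit, $\mu$ is a homomorphism. By (V1) it is a valuation.

Now fix $u$ with $\pi(u)=1$. For $z\ne-1$, the element $u'=u\,h_zuh_z^{-1}$ has $\pi(u')=1+z$. By (V1),
$$\varphi_\alpha(u'^p)\ge\varphi_\alpha(u')\ge\varphi_\alpha(u)+\min\{0,\mu(z^e)\}.$$
By \eqref{power}, there is thus a constant $k$, independent of $z$, with
\begin{equation}\label{ineq}
\mu\big((1+z)^e\big)\ge k+\min\{0,\mu(z^e)\}.
\end{equation}
Suppose that $\mu(z)>0>\mu(z^\theta)$. Then
$$\mu\big((1+z)^e\big)=\mu(1+z^\theta)+(p-1)\mu(1+z)=\mu(z^\theta)<\min\{0,\mu(z^e)\}.$$
Replacing $z$ by $z^j$ multiplies the gap by $j$, which contradicts \eqref{ineq} for large $j$. So $\mu(z)>0$ implies $\mu(z^\theta)\ge0$.

We may assume that $\mu(z_0)>0$ for some $z_0$. Applying the implication to all $z_0^iz^j$ with $i,j\in\Z$ shows that $\mu(z^\theta)=\gamma\mu(z)$, where $\gamma=\mu(z_0^\theta)/\mu(z_0)\ge0$. Since $\theta^2$ is the Frobenius map, $\gamma=\sqrt p$.
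\end{proof}

\begin{proposition}\label{unique}
The map $\mu$ determines $Y$ up to an isomorphism inducing the identity on $\Delta$.
\end{proposition}

\begin{proof}
Let $\beta$ be a simple root of $\Phi$, so $\alpha\cdot\beta\ne0$, and let $g$ be as in \eqref{shift}. The element $\zeta(t)$ is the product of $x_{n/2}(t)$ and its image under $\rho$. So by \eqref{torus} there is a $y\in K^*$, which does not depend on $Y$, with $g\zeta(t)g^{-1}=\zeta(yt)$ for all $t$. Applying \eqref{shift} $p$ times, we get
$$\mu(y^p)=2p\,(\alpha\cdot\beta)\big(\varphi_\beta(u)-\varphi_\beta(u')\big).$$
Thus $\mu$ determines $\varphi_\beta$ up to an additive constant. The simple roots form a basis of $E$, so these constants can be prescribed by moving the origin. Every root is conjugate to a simple root under a product of simple reflections, so (V3) then determines all of $\varphi$. Now apply \ref{BT}.iii.
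\end{proof}

\begin{theorem}\label{classify}
Assertion {\rm(vi)} of \ref{main} holds.
\end{theorem}

\begin{proof}
By \ref{lift}.ii, $Y$ is a Bruhat-Tits space. By \eqref{fix}, an isomorphism inducing the identity on $\Delta$ preserves $\mu$, and by \ref{unique}, $\mu$ is a complete invariant. By \eqref{min}, the invariant of $X_\nu$ is the restriction of $\nu/(e\,(a\cdot\alpha))$ to $K_0$. A $\theta$-invariant valuation of $K_0$ extends uniquely to one of $K$, by the rule $\nu(t)=\nu(t^p)/p$. So by \ref{mu}, exactly one $X_\nu$ has the same invariant as $Y$. Finally, dilating $Y$ amounts to multiplying $\varphi$, and hence $\mu$, by a positive constant.
\end{proof}

\section{Appendix}

It remains to rewrite \eqref{min} in terms of the \emph{norm}, which is
\begin{align*}
N(s,t)&=s^{\theta+2}+st+t^\theta,\\
N(r,s,t)&=r^{\theta+1}s^\theta-rt^\theta-r^{\theta+3}s-r^2s^2+s^{\theta+1}+t^2-r^{2\theta+4}.
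\end{align*}
By a theorem of Tits \cite{Ree}, over any field with a Tits endomorphism these maps vanish only at $0$; see \cite{DW} for a short proof in case ${\sf G}$. The reduction to the residue field used below is taken from the appendix of \cite{HKW}, where it is credited to a suggestion of Grundh\"ofer.

\begin{proposition}\label{norm}
Let $d=2+\sqrt2$ in cases ${\sf B}$ and ${\sf F}$, and let $d=4+2\sqrt3$ in case ${\sf G}$. Then the valuation of $X_\nu$ satisfies $d\,(a\cdot\alpha)\,\varphi_\alpha=\nu\circ N$.
\end{proposition}

\begin{proof}
Give the coordinates of $u\in U_\alpha^*$ the weights $1,1+\sqrt2$ or $1,1+\sqrt3,2+\sqrt3$. Let $\|u\|$ be the minimum, over the coordinates, of the valuation divided by the weight. In \eqref{param}, the parameter $t_i$ is homogeneous of weight $\omega_i$ in the coordinates. Conversely, the coordinates are the homogeneous expressions $t_1,t_3$ or $t_1,-t_5,t_3+t_1t_5$. So \eqref{min} says that $(a\cdot\alpha)\varphi_\alpha(u)=\|u\|$, and we must show that $\nu(N(u))=d\|u\|$. We allow arbitrary coordinates in $K$ for this. The norm is homogeneous of weight $d$.

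Suppose that the minimum is attained at a coordinate whose weight is a unit of $\Z[\sqrt p]$. By homogeneity we may assume that this coordinate is $1$. Then $\|u\|=0$, and $u$ has non-zero reduction over the residue field. Since $\theta$ induces a Tits endomorphism of that field, $N(u)$ has non-zero reduction, so $\nu(N(u))=0$.

Otherwise we are in case ${\sf G}$ and the minimum is attained only at $s$. Then $s^{\theta+1}$ has smaller valuation than every other term of $N(u)$, and $\nu(N(u))=\nu(s^{\theta+1})=d\|u\|$.
\end{proof}

Combining this with \ref{BT} and \ref{classify}, we recover the form of the classification given in \cite[\S7]{HKW}. The components $\varphi_\alpha$ of the valuations of the root datum of $\Delta$ with $\varphi_\alpha(\zeta(1))=0$ are exactly the maps $\nu\circ N$ with $\nu$ a $\theta$-invariant valuation of $K$.

\end{document}
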